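\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{A short proof that canonical threefolds with strictly nef anticanonical divisor are $\mathbb{Q}$-Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Uehara's theorem that a strictly nef anticanonical divisor on a canonical 3-fold is ample. One argument covers every value of the irregularity and of the numerical dimension.
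\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

All varieties in this note are complex and projective. Our subject is whether the ampleness of $-K_X$ can be tested on curves alone.

\begin{defn}
A $\QQ$-Cartier divisor is \textit{strictly nef} if it has positive degree on every irreducible curve. Following \cite{CCP}, we call it \textit{almost strictly nef} if it is the pull-back of a strictly nef divisor by a birational morphism.
\end{defn}

Kleiman's criterion asks for positivity on the closure of the cone of curves, and Mumford's ruled surface (\cite{Ha70}, Chapter I, Example 10.6) shows that strict nefness is really weaker. For anticanonical divisors in low dimension, however, the two conditions agree.

\begin{thm}\label{known}
A strictly nef anticanonical divisor $-K_X$ is ample in each of the following situations.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
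\item \textup{\cite{Maeda}} $X$ is a smooth surface.
\item \textup{\cite{Serrano}} $X$ is a smooth 3-fold.
\item \textup{\cite{Uehara}} $X$ is a 3-fold with canonical singularities.
\item \textup{\cite{LOWYZ}} $X$ is a klt 3-fold. Here a boundary may also be added.
\end{enumerate}
\end{thm}

Uehara first rules out Albanese dimensions one and two by a long analysis of extremal contractions. He then separates $K_X^2\not\equiv0$ from $K_X^2\equiv0$, and for the latter he needs the finiteness of global and local algebraic fundamental groups. His proof also relies on (i), (ii) and further theorems of Matsuki, Serrano and Peternell--Serrano. The later approaches give more general results with heavier tools. In \cite{LOWYZ}, $X$ is shown to be rationally connected by means of Shafarevich maps and the Matsumura--Wang structure theorem for nef anticanonical divisors. One can also deduce (iii) from the numerical nonvanishing theorem of \cite{LMPTX}, which uses the same structure theorem together with singular metrics.

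We prove (iii) again, using none of these results.\\

\noindent
\textbf{Main Theorem (=Theorem \ref{main}).} {\itshape If $X$ is a 3-fold with canonical singularities and $-K_X$ is strictly nef, then $-K_X$ is ample.}\\

Here is the plan. Let $L$ be the anticanonical divisor of a terminalization of $X$; the point is to exclude $L^3=0$. In \S 1 we show that on a surface, the negative multiples of an almost strictly nef class have no $H^1$, with at most one exception. In \S 2 we deduce that $(L+D)^3>0$ for every nonzero effective nef divisor $D$. In \S 3 we see that if $L^3=0$, then large multiples of $L$ have no cohomology at all, even after a numerically trivial twist. This yields a divisor $D$ from the Albanese variety with $(L+D)^3=0$, a contradiction.

Apart from the standard material of \cite{KM} and \cite{HL}, we quote three general theorems, due to Donaldson, Mukai and Miyaoka (Propositions \ref{Donaldson}, \ref{Mukai} and \ref{Miyaoka}). None of them concerns strict nefness or nef anticanonical divisors.\\

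\noindent
\textit{Sources of the ideas.}
The use of Riemann--Roch with $c_1c_2\ge0$ and restriction to a hyperplane section is taken from \cite{Serrano} and \cite{Uehara}, and goes back to \cite{Miyaoka}. Applying Donaldson's theorem to the extension given by a class in $H^1$ is Miyaoka's idea \cite{Miyaoka}. The same stable extensions are used in \cite{Du} to bound $h^1$ in positive characteristic. Our addition is to compare \textit{two} extensions (Proposition \ref{vanishing}), a step we have not seen elsewhere. It removes the hypothesis on the fundamental group from Miyaoka's lemma, and so makes it applicable to irregular varieties as well.

Twists by $\Pic^0$ occur in \cite{Serrano}, and the Fourier--Mukai transform is applied to strictly nef divisors in \cite{CCP} and \cite{WZ}. Those two papers combine it with Hacon's generic vanishing theorem, which we do not need. The origins of Lemma \ref{surface}, Proposition \ref{positive} and Lemma \ref{c2} are given where they appear.\\

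\noindent
\textit{Notation and Convention.}

\noindent
(i) Numerical equivalence is written $\equiv$. Divisors have integer coefficients unless they are called $\QQ$-divisors. Stability means slope stability.

\noindent
(ii) A divisor $N$ on $V$ is \textit{acyclic} if $H^i(V,N)=0$ for all $i\ge0$.

\noindent
(iii) For $X$ as in the Main Theorem, we fix a birational morphism $f:Y\to X$ such that $Y$ is $\QQ$-factorial and terminal and $K_Y=f^*K_X$ (\cite{KM}, Theorems 6.23 and 6.25). The singularities of $Y$ are isolated, rational and Cohen--Macaulay. We put $L:=-K_Y$, which is almost strictly nef, and fix an integer $r>0$ such that $rL$ is Cartier.

\section{Proof of a vanishing theorem on surfaces}

Let $S$ be a smooth surface and $M$ an almost strictly nef $\QQ$-divisor on $S$, pulled back from a strictly nef one by $g:S\to S_0$. Let $H$ be the pull-back of an ample divisor on $S_0$. Then $H^2>0$ and $M\cdot H>0$, and the curves of $M$-degree zero are those contracted by $g$. With the Hodge index theorem this gives
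\begin{equation}\label{null}
D\ne0 \text{ effective},\quad M\cdot D=0\quad\Longrightarrow\quad H\cdot D=0,\quad D^2<0.
\end{equation}

We use Donaldson's theorem together with the case of equality in the Kobayashi--L\"ubke inequality (\cite{Kobayashi}, Chapter IV, \S 4).

\begin{prop}\textbf{\textup{\cite{Donaldson}}}\label{Donaldson}
Let $\mathcal{E}$ be a vector bundle of rank two on a smooth surface, stable with respect to an ample divisor, with $c_1(\mathcal{E})^2=4c_2(\mathcal{E})$. Then the $\PP^1$-bundle of lines in $\mathcal{E}$ has holomorphic local trivializations whose transition functions are constants in $PU(2)$.
\end{prop}

\begin{prop}\label{vanishing}
Let $M$ be an almost strictly nef $\QQ$-divisor on a smooth surface $S$. There is at most one rational number $t>0$ such that $H^1(S,-N)\ne0$ for some divisor $N\equiv tM$.
\end{prop}

\begin{proof}
By Kawamata--Viehweg vanishing we may assume that $M^2=0$. Let $N\equiv tM$ with $t>0$. A nonzero class in $H^1(S,-N)$ gives a non-split extension
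\[0\to\OO_S\to\mathcal{E}\to\OO_S(N)\to0,\]
and $c_1(\mathcal{E})^2=c_2(\mathcal{E})=0$.\\

\underline{Claim.} $\mathcal{E}$ is stable with respect to any ample divisor $A$.\\

\noindent\textit{Proof of the claim}. Otherwise there is a saturated subsheaf $\OO_S(B)\subset\mathcal{E}$ with $2B\cdot A\ge N\cdot A>0$. It cannot lie in $\OO_S$, so it maps nontrivially to $\OO_S(N)$. Thus $B\sim N-D$ with $D$ effective, and $D\ne0$ because the extension does not split. The quotient $\mathcal{E}/\OO_S(B)$ is torsion free, so $0=c_2(\mathcal{E})\ge(N-D)\cdot D$. In other words,
\[D^2\ge N\cdot D\ge0.\]
Hence $(N-2D)^2\ge0$, and we also have $(N-2D)\cdot A\ge0$. So $N-2D$ lies in the closed positive cone, as does $N$, and therefore $0\le N\cdot(N-2D)=-2N\cdot D$. We obtain $M\cdot D=0$ and $D^2\ge0$, contrary to (\ref{null}). The claim follows.\\

In the trivializations of Proposition \ref{Donaldson}, the subbundle $\OO_S\subset\mathcal{E}$ is given by holomorphic maps $\phi_i:U_i\to\PP^1$ which differ on overlaps by constant elements of $PU(2)$. The line bundles $\phi_i^*T_{\PP^1}$ glue to $\mathcal{H}om(\OO_S,\mathcal{E}/\OO_S)=\OO_S(N)$. Since the transitions are constant, the differentials $d\phi_i$ glue to a section
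\[s\in H^0(S,\Omega^1_S(N)).\]
Since they are unitary, the Fubini--Study metric on $T_{\PP^1}$ induces a hermitian metric on $\OO_S(N)$. Let $\theta$ be its Chern form. If $z$ is a local coordinate on $\PP^1$ and $\sigma:=\phi_i^*dz$, then
\begin{equation}\label{local}
s=\sigma\otimes\frac{\partial}{\partial z},\qquad \theta=\lambda\sqrt{-1}\,\sigma\wedge\bar\sigma
\end{equation}
with a smooth function $\lambda>0$. In particular $s\ne0$, because $N\not\equiv0$. Moreover, if $s$ vanishes along a curve $C$, then $N\cdot C=\int_C\theta=0$, so $H\cdot C=0$ by (\ref{null}).

Now suppose that also $H^1(S,-N')\ne0$, where $N'\equiv t'M$ and $t'>0$. Construct $s'$ and $\theta'$ in the same way. By (\ref{local}),
\[\theta\wedge\theta'=\lambda\lambda'\,(\sigma\wedge\sigma')\wedge\overline{(\sigma\wedge\sigma')}\ge0,\]
while $\int_S\theta\wedge\theta'=N\cdot N'=0$. Hence $\sigma\wedge\sigma'=0$ everywhere, that is, $s'=us$ for a nonzero meromorphic section $u$ of $\OO_S(N'-N)$. The section $s'$ vanishes along the zeros of $u$, and $s$ vanishes along its poles. So every component of $\mathrm{div}(u)$ has $H$-degree zero, and
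\[(t'-t)M\cdot H=\mathrm{div}(u)\cdot H=0.\]
Thus $t'=t$.
\end{proof}

\begin{rem}
The exceptional value can occur. On Mumford's ruled surface $S\to C$, the divisor $-K_{S/C}$ is strictly nef and $h^1(S,K_{S/C})=1$.
\end{rem}

\section{Proof of $\boldsymbol{(L+D)^3>0}$}

The Fourier--Mukai transform on an abelian variety is an equivalence of derived categories (\cite{Mukai}, Theorem 2.2). We need only the following consequence, in which the groups are the cohomology of the derived fibers of the transform of $\mathcal{G}$.

\begin{prop}\textbf{\textup{\cite{Mukai}}}\label{Mukai}
Let $\mathcal{G}$ be an object of the bounded derived category of coherent sheaves on an abelian variety $W$. If $H^i(W,\mathcal{G}\otimes P)=0$ for all $i$ and all $P\in\Pic^0(W)$, then $\mathcal{G}=0$.
\end{prop}

The next lemma will be applied twice, first to a surface and then to $Y$.

\begin{lem}\label{acyclic}
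Let $V$ be a variety of dimension $n\le3$ with rational singularities and $H^3(V,\OO_V)=0$, and let $M$ be a Cartier divisor on $V$. Suppose that for infinitely many $m\in\mathbb{Z}$, every Cartier divisor $N\equiv mM$ is acyclic. Then $(M+D)^n=0$ for some nonzero effective nef Cartier divisor $D$.
\end{lem}

\begin{proof}
The polynomial $\chi(mM)$ has infinitely many zeros, so $\chi(\OO_V)=0$ and $h^1(\OO_V)=1+h^2(\OO_V)>0$. Hence the Albanese morphism $\alpha:V\to\Alb(V)$ is not constant. Let $D$ be the pull-back of a general very ample divisor on $\Alb(V)$. It is nonzero, effective and nef.

For each $m$ as in the hypothesis, the projection formula gives
\[H^i(\Alb(V),R\alpha_*\OO_V(mM)\otimes P)=H^i(V,\OO_V(mM)\otimes\alpha^*P)=0\]
for all $i$ and all $P\in\Pic^0(\Alb(V))$. So $R\alpha_*\OO_V(mM)=0$ by Proposition \ref{Mukai}, and the projection formula now gives $\chi(mM+mD)=0$. Thus the polynomial $\chi(m(M+D))$ vanishes identically. Its coefficient of $m^n$ is $(M+D)^n/n!$.
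\end{proof}

The following fact is known (see \cite{Serrano}, \cite{CCP} and \cite{Chaudhuri}). We can now prove it without the classification of surfaces.

\begin{lem}\label{surface}
If $M$ is an almost strictly nef divisor on a smooth surface $S$ and $M^2=0$, then $K_S\cdot M>0$.
\end{lem}

\begin{proof}
Suppose that $K_S\cdot M\le0$. Take $H$ as in \S 1, and let $N\equiv mM$ with $m\gg0$. We have $h^0(-N)=0$ since $M\cdot H>0$, and $h^1(-N)=0$ by Proposition \ref{vanishing}. A member of $|K_S+N|$ would have $M$-degree zero and positive $H$-degree, contrary to (\ref{null}). So $h^2(-N)=0$ as well, and $-N$ is acyclic. Lemma \ref{acyclic} gives a nonzero effective nef divisor $D$ with $(M+D)^2=0$. Then $M\cdot D=D^2=0$, again contrary to (\ref{null}).
\end{proof}

We pass to the 3-fold $Y$. The proof below is Serrano's adjunction argument; compare \cite{Serrano}, Proposition 3.1, \cite{Uehara}, Proposition 1.4, and \cite{WZ}, \S 2.

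\begin{prop}\label{positive}
We have $(L+D)^3>0$ for every nonzero effective nef $\QQ$-divisor $D$ on $Y$.
\end{prop}

\begin{proof}
Suppose that $(L+D)^3=0$. As $L$ and $D$ are nef, we get $L^2\cdot D=L\cdot D^2=0$, and then
\[L^2\cdot Z=L\cdot D\cdot Z=0\]
for every component $Z$ of $D$. By the negativity lemma (\cite{KM}, Lemma 3.39), we can choose $Z$ not to be $f$-exceptional. Write $D=aZ+D'$, where $a>0$ and $D'$ does not contain $Z$. Since $D'\cdot Z$ is an effective 1-cycle,
\[aL\cdot Z^2=-L\cdot D'\cdot Z\le0.\]

Let $\pi:S\to Z$ be a resolution. The divisor $M:=\pi^*(rL)$ is almost strictly nef, and $M^2=0$. Away from finitely many points, $Z$ is a hypersurface in a smooth variety and $\pi$ is its normalization. So by adjunction
\[\pi^*(K_Y+Z)\equiv K_S+C+E,\]
where $C\ge0$ comes from the conductor and $E$ is a $\QQ$-divisor contracted by $\pi$. Since $M\cdot C\ge0$ and $M\cdot E=0$,
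\[K_S\cdot M\le rL\cdot(-L+Z)\cdot Z=rL\cdot Z^2\le0.\]
This contradicts Lemma \ref{surface}.
\end{proof}

\section{Proof of the Main Theorem}

Let $\rho:\tilde Y\to Y$ be a resolution which is an isomorphism over the smooth locus, and put $N\cdot c_2(Y):=\rho^*N\cdot c_2(\tilde Y)$. Because the singularities of $Y$ are isolated and rational, Riemann--Roch on $\tilde Y$ gives
\begin{equation}\label{RR}
\chi(N)=\frac16N^3+\frac14N^2\cdot L+\frac1{12}N\cdot(L^2+c_2(Y))+\chi(\OO_Y)
\end{equation}
for every Cartier divisor $N$ on $Y$. To control $c_2(Y)$ we use Miyaoka's bend-and-break theorem, in the form given by Shepherd-Barron (\cite{SB}, Theorem 9.0.2; see also \cite{Matsuki}, 6.6).

\begin{prop}\textbf{\textup{\cite{SB}}}\label{Miyaoka}
Let $V$ be a normal variety of dimension $n$, $A$ an ample $\QQ$-divisor, and $\mathcal{F}$ the first term of the Harder--Narasimhan filtration of the tangent sheaf $T_V$ with respect to $A$. If $c_1(\mathcal{F})\cdot A^{n-1}>0$, then a general point of $V$ lies on a rational curve $R$ with
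\[A\cdot R\le\frac{2nA^n}{c_1(\mathcal{F})\cdot A^{n-1}}.\]
\end{prop}

The next lemma is a special case of the inequality of Keel, Matsuki and McKernan (\cite{KeMM}, corrected in \cite{Matsuki}), which is quoted in \cite{Uehara}. We include a proof by their method. It is short because we bound the slopes uniformly, and so need not know how the filtration varies with the polarization.

\begin{lem}\label{c2}
If $L^3=0$, then $L\cdot c_2(Y)\ge0$.
\end{lem}

\begin{proof}
Put $A:=L+\varepsilon A_0$, with $A_0$ ample and $\varepsilon>0$ rational. Let $\mathcal{G}_i$ be the Harder--Narasimhan factors of $T_Y$ with respect to $A$. Denote their ranks by $n_i$ and their slopes $c_1(\mathcal{G}_i)\cdot A^2/n_i$ by $\mu_1>\mu_2>\cdots$. Every curve $R$ through a general point of $Y$ satisfies $A\cdot R\ge L\cdot R\ge1/r$. Hence $\mu_1\le6rA^3$ by Proposition \ref{Miyaoka}. Since $\sum n_i=3$ and $\sum n_i\mu_i=L\cdot A^2\ge0$, it follows that
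\[|\mu_i|\le12rA^3\quad\text{for all }i.\]

Let $S$ be a general member of $|kA|$, with $k$ large and divisible. It is smooth and misses the singular points of $Y$. By Flenner's theorem (\cite{HL}, Theorem 7.1.1), the torsion free sheaves $\mathcal{G}_i|_S$ are semistable. Bogomolov's inequality (\cite{HL}, Theorem 3.4.1) and the Hodge index theorem give, in turn,
\[(c_1^2-2c_2)(\mathcal{G}_i|_S)\le\frac{c_1(\mathcal{G}_i|_S)^2}{n_i}\le\frac{kn_i\mu_i^2}{A^3}.\]
The expression $c_1^2-2c_2$ is additive in exact sequences. Summing over $i$ and dividing by $k$, we get
\[A\cdot(L^2-2c_2(Y))\le3(12r)^2A^3.\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{thm}\label{main}
If $X$ is a 3-fold with canonical singularities and $-K_X$ is strictly nef, then $-K_X$ is ample.
\end{thm}

\begin{proof}
If $L^3>0$, then $-K_X$ is semiample by the Base Point Free Theorem. The morphism it defines contracts no curve, so $-K_X$ is ample. We assume that $L^3=0$ and seek a contradiction.\\

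\underline{Claim.} For all $m\gg0$ and every Weil divisor $N\equiv mL$ on $Y$,
\[h^0(N)=h^0(-N)=h^1(-N)=0.\]

\noindent\textit{Proof of the claim}. A member $D$ of $|N|$ would be nonzero and nef with $(L+D)^3=0$. So $h^0(N)=0$ by Proposition \ref{positive}.

Let $S\subset Y$ be the pull-back of a general very ample divisor on $X$. It is a smooth irreducible surface which misses the singular points of $Y$, and $L|_S$ is almost strictly nef. In particular $L\cdot S^2>0$, whence $h^0(-N)=0$. Finally, consider the exact sequence
\[H^1(Y,-N-S)\to H^1(Y,-N)\to H^1(S,-N|_S).\]
The $\QQ$-Cartier Weil divisor $N+S$ is nef and big, so the left group is zero by Kawamata--Viehweg vanishing (\cite{KM}, Theorem 2.70). The right group is zero for all but at most one $m$ by Proposition \ref{vanishing}. The claim follows.\\

Now let $N\equiv mL$ be a Cartier divisor with $m\gg0$. The claim also applies to $N-K_Y\equiv(m+1)L$ and to $N+K_Y\equiv(m-1)L$, so Serre duality gives
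\[h^2(N)=h^3(N)=h^3(-N)=0.\]
Therefore, by (\ref{RR}) and Lemma \ref{c2},
\[-h^1(N)-h^2(-N)=\chi(N)-\chi(-N)=\frac m6\,L\cdot c_2(Y)\ge0.\]
Hence $h^1(N)=0$, and $N$ is acyclic.

We also have $h^3(\OO_Y)=h^0(K_Y)=0$, because $K_Y\cdot S^2<0$. So Lemma \ref{acyclic} applies with $M=rL$, and gives a nonzero effective nef divisor $D$ such that $(L+\frac1rD)^3=0$. This contradicts Proposition \ref{positive}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CCP}
F. Campana, J. A. Chen, Th. Peternell, Strictly nef divisors, Math. Ann. 342 (2008), 565--585.
\bibitem{Chaudhuri}
P. Chaudhuri, Strictly nef divisors and some remarks on a conjecture of Serrano, preprint (2020).
\bibitem{Donaldson}
S. K. Donaldson, Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles, Proc. London Math. Soc. 50 (1985), 1--26.
\bibitem{Du}
X. Du, Negative powers of nef line bundles and threefold abundance, arXiv:2612.03310.
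\bibitem{Ha70}
R. Hartshorne, Ample subvarieties of algebraic varieties, Lecture Notes in Math. 156, Springer (1970).
\bibitem{HL}
D. Huybrechts, M. Lehn, The geometry of moduli spaces of sheaves, 2nd ed., Cambridge Univ. Press (2010).
\bibitem{KeMM}
S. Keel, K. Matsuki, J. McKernan, Log abundance theorem for threefolds, Duke Math. J. 75 (1994), 99--119.
\bibitem{Kobayashi}
S. Kobayashi, Differential geometry of complex vector bundles, Iwanami Shoten and Princeton Univ. Press (1987).
\bibitem{KM}
J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties, Cambridge Tracts in Math. 134 (1998).
\bibitem{LMPTX}
V. Lazi\'c, S. Matsumura, Th. Peternell, N. Tsakanikas, Z. Xie, The Nonvanishing problem for varieties with nef anticanonical bundle, arXiv:2202.13814.
\bibitem{LOWYZ}
J. Liu, W. Ou, J. Wang, X. Yang, G. Zhong, Algebraic fibre spaces with strictly nef relative anti-log canonical divisor, arXiv:2111.05234.
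\bibitem{Maeda}
H. Maeda, A criterion for a smooth surface to be Del Pezzo, Math. Proc. Cambridge Phil. Soc. 113 (1993), 1--3.
\bibitem{Matsuki}
K. Matsuki, A correction to the paper ``Log abundance theorem for threefolds'', arXiv:math/0302360.
\bibitem{Miyaoka}
Y. Miyaoka, On the Kodaira dimension of minimal threefolds, Math. Ann. 281 (1988), 325--332.
\bibitem{Mukai}
S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. 81 (1981), 153--175.
\bibitem{Serrano}
F. Serrano, Strictly nef divisors and Fano threefolds, J. reine angew. Math. 464 (1995), 187--206.
\bibitem{SB}
N. I. Shepherd-Barron, Miyaoka's theorems on the generic seminegativity of $T_X$ and on the Kodaira dimension of minimal regular threefolds, in: Flips and abundance for algebraic threefolds, Ast\'erisque 211 (1992), 103--114.
\bibitem{Uehara}
H. Uehara, On the canonical threefolds with strictly nef anticanonical divisors, arXiv:math/9912241.
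\bibitem{WZ}
J. Wang, G. Zhong, Strictly nef divisors on singular threefolds, arXiv:2112.03117.
\end{thebibliography}

\end{document}
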